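\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The Diederich-Forn{\ae}ss index and the Levi rank]
{The Diederich-Forn{\ae}ss index and the Levi rank of Stein domains with $C^2$ boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Fu and Shaw: a bounded Stein domain with
$C^2$ boundary in an $n$-dimensional complex manifold, whose
Diederich-Forn{\ae}ss index exceeds $k/n$, has a boundary point of Levi rank at
least $k$. The earlier proofs rest on a pointwise decay estimate for the Levi
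form, which needs more than two derivatives. We avoid that estimate by counting
normal differentials in Stokes' formula.
\end{abstract}
\maketitle

\section{Introduction}

The Diederich-Forn{\ae}ss index of a bounded domain $\Omega$ in a complex
manifold measures how large $\eta\in(0,1]$ can be if $-(-\rho)^\eta$ is to be
plurisubharmonic near the boundary for some defining function $\rho$. Diederich
and Forn{\ae}ss proved that it is positive for bounded pseudoconvex domains with
$C^2$ boundary in $\C^n$ \cite{DF77a}, and their worm domains show that it has no
positive lower bound \cite{DF77b}. Outside Stein manifolds, the Levi form of a
Stein domain may degenerate at every boundary point, and this limits the index.
Nemirovskii \cite{Nem99} showed that a Stein domain with smooth Levi-flat
boundary admits no plurisubharmonic defining function. The following
quantitative result is due to Fu and Shaw \cite[Theorem~1.1]{FS16}, and our
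purpose is to give a simple and complete proof of it.

\begin{theorem}\label{th:main}
Let $M$ be a complex manifold of dimension $n$, let $\Omega\subset\subset M$ be a
Stein domain with $C^2$ boundary, and let $1\le k\le n-1$. If the
Diederich-Forn{\ae}ss index of $\Omega$ exceeds $k/n$, then the Levi form of
$b\Omega$ has rank at least $k$ at some point.
\end{theorem}

All our references to \cite{FS16} are to the arXiv version. The theorem is printed
there with ``greater than $k$''. This is a misprint, as the ball with $k=n-1$
shows; the abstract, the corollary and the proof in \cite{FS16} all concern the
statement above. The cases $k=1$ and $k=n-1$ read as follows.

\begin{corollary}\label{co:main}
Let $\Omega$ be as above, with $n\ge2$. Its index is at most $1/n$ if $b\Omega$
is Levi-flat, and at most $1-1/n$ if $b\Omega$ has no strongly pseudoconvex point.
\end{corollary}

Fu and Shaw argue with the Monge-Amp\`ere mass of $-(-\rho)^\eta$. Adachi and
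Brinkschulte \cite{AB15} obtained the bound independently for $C^3$ boundaries
from weighted $L^2$-estimates for $\ov\partial$, and Adachi \cite{Ada15} later
treated smooth Levi-flat boundaries by CR geometry. Both \cite{FS16} and
\cite{AB15} depend on the estimate that, if the Levi rank is everywhere less than
$k$, the Levi determinant of $\{\rho=-t\}$ is $O(t^{n-k})$ \emph{pointwise}. This
comes from differentiating the Levi form. It is stated for $C^2$ defining
functions in \cite[Lemma~3.1]{FS16}, but it is false in that class
(Remark~\ref{re:example}). On $C^2$ domains the Levi form can be differentiated
only for special defining functions, and with considerable work; see Harrington
\cite{Har22}.

We remove this step. What replaces it is that a nonzero exterior product contains
each of $\partial\rho$ and $\ov\partial\rho$ at most once. The proof then needs
only linear algebra, the second derivative test, and Stokes' formula in a collar
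of the boundary. It applies directly to the given defining function and to any
hermitian metric. For a $C^3$ defining function the argument of Fu and Shaw is
complete, and ours is not shorter. The gain is at the stated regularity $C^2$,
where we know of no other complete proof.

The monotonicity formula \eqref{eq:mono}, and its use together with a strongly
pseudoconvex point on a level set, are taken from \cite{FS16}. The boundary
measures in that formula were studied by Demailly \cite{Dem87}. The new step is
Lemma~\ref{lm:main}. Trading factors $dd^c\rho$ for a metric one at a time is in
the spirit of the Chern-Levine-Nirenberg inequalities \cite{CLN69} and of Skoda's
estimate for the tangential part of a positive current \cite{Sko76}. For related
integral formulas for Levi curvatures in $\C^n$, see \cite{MM07}.

\section{The Diederich-Forn{\ae}ss index and the Levi form}\label{sec:df}

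Let $\Omega\subset\subset M$ be a domain with $C^2$ boundary. A \emph{defining
function} is a $C^2$ function $\rho$ that is negative on $\Omega$, positive off
$\ov\Omega$, and has $d\rho\ne0$ on $b\Omega$. A number $\eta\in(0,1]$ is a
\emph{Diederich-Forn{\ae}ss exponent} of $\rho$ if $\hat\rho=-(-\rho)^\eta$ is
plurisubharmonic on $U\cap\Omega$ for some neighborhood $U$ of $b\Omega$. The
\emph{index} of $\Omega$ is the supremum of the exponents of all defining
functions. With $d^c=i(\ov\partial-\partial)$, we have
\begin{equation}\label{eq:hat}
d^c\hat\rho=\eta(-\rho)^{\eta-1}d^c\rho,\qquad
dd^c\hat\rho=\eta(-\rho)^{\eta-1}
\Big(dd^c\rho+\frac{1-\eta}{-\rho}\,d\rho\wedge d^c\rho\Big).
\end{equation}

Let $\eta$ be an exponent of $\rho$. Choose $0<\eps<-\min\rho$ so that the compact
collar $K=\{-\eps\le\rho\le0\}$ lies in $U$ and $d\rho\ne0$ on $K$. For
$0\le t\le\eps$, orient $S_t=\{\rho=-t\}$ as the boundary of $\{\rho<-t\}$. The
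Levi form of $S_t$ is the restriction of $dd^c\rho$ to the complex tangent space
$\ker\partial\rho$. It is positive semi-definite, by \eqref{eq:hat} for $t>0$ and
by continuity for $t=0$.

Fix a hermitian metric $\omega$ on $M$. At any one point of $K$, choose
$(1,0)$-covectors $\theta_1,\dots,\theta_n$ with
$\omega=i\sum\theta_l\wedge\ov\theta_l$, such that $\theta_n$ is a multiple of
$\partial\rho$ and the Levi form is diagonal. Then
\begin{equation}\label{eq:split}
dd^c\rho=L+R,\qquad
L=i\sum_{l<n}\lambda_l\,\theta_l\wedge\ov\theta_l,\qquad
R=\theta_n\wedge a+\ov\theta_n\wedge\ov a,
\end{equation}
where $\lambda_l\ge0$ and $a$ is a covector. The norms of $L$ and $R$ are at most
$\max_K|dd^c\rho|$. Let $\sigma_j$ be the $j$-th elementary symmetric function of
$\lambda_1,\dots,\lambda_{n-1}$, with $\sigma_0=1$. For $0\le j\le n-1$, set
\[
\alpha_j=d^c\rho\wedge(dd^c\rho)^j\wedge\omega^{n-1-j},\qquad
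f_j(t)=\int_{S_t}\alpha_j .
\]
The functions $f_j$ are bounded on $[0,\eps]$. Since
$d\rho\wedge d^c\rho\wedge R=0$,
\begin{equation}\label{eq:sigma}
d\rho\wedge\alpha_j=c_{n,j}\,|d\rho|^2\,\sigma_j\,\omega^n
\end{equation}
with a constant $c_{n,j}>0$. Thus $\alpha_j$ restricts on $S_t$ to $\sigma_j$
times a positive volume form.

\section{Non-existence of Stein domains with large index and small Levi rank}

We keep the setting of Section~\ref{sec:df}. The letter $C$ denotes constants
independent of $t$ and of the point of $K$.

\begin{lemma}\label{lm:main}
For $1\le j\le n-1$ and $0\le t\le\eps$,
\[
f_j(t)\le f_j(0)+C\int_0^t f_{j-1}(s)\,ds .
\]
\end{lemma}

\begin{proof}
Stokes' formula holds for $\alpha_j$ between two level sets, with
\[
d\alpha_j=(dd^c\rho)^{j+1}\wedge\omega^{n-1-j}
-d^c\rho\wedge(dd^c\rho)^j\wedge d(\omega^{n-1-j}).
\]
Indeed, no third derivative of $\rho$ occurs, so we may keep the region fixed and
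approximate $\rho$ in the integrands by smooth functions in the $C^2$ norm.

By \eqref{eq:split}, $R^2$ is divisible by $\theta_n\wedge\ov\theta_n$. Hence
$R^3=0$ and $d^c\rho\wedge R^2=0$, and so
\begin{align*}
(dd^c\rho)^{j+1}
&=L^{j-1}\wedge\Big(L^2+(j+1)L\wedge R+\tbinom{j+1}{2}R^2\Big),\\
d^c\rho\wedge(dd^c\rho)^j&=L^{j-1}\wedge d^c\rho\wedge(L+jR).
\end{align*}
Therefore $|d\alpha_j|\le C|L^{j-1}|\le C\sigma_{j-1}$, where the last inequality
uses $\lambda_l\ge0$. By \eqref{eq:sigma}, this gives
$-d\alpha_j\le C\,d\rho\wedge\alpha_{j-1}$. The theorems of Stokes and Fubini now
yield
\begin{align*}
f_j(t)-f_j(0)&=-\int_{\{-t<\rho<0\}}d\alpha_j\\
&\le C\int_{\{-t<\rho<0\}}d\rho\wedge\alpha_{j-1}
=C\int_0^tf_{j-1}(s)\,ds.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take a defining function $\rho$ with an exponent $\eta>k/n$, and suppose that the
Levi rank of $b\Omega$ is everywhere less than $k$. Then $f_j(0)=0$ for $j\ge k$.
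As $f_{k-1}$ is bounded, Lemma~\ref{lm:main} for $j=k,\dots,n-1$ gives in turn
\[
f_k(t)=O(t),\quad\dots,\quad f_{n-1}(t)=O(t^{n-k}).
\]
By \eqref{eq:hat},
$d^c\hat\rho\wedge(dd^c\hat\rho)^{n-1}=\eta^n(-\rho)^{n\eta-n}\alpha_{n-1}$.
Stokes' formula, justified as before, shows that for $0<t<\eps$,
\begin{equation}\label{eq:mono}
t^{n\eta-n}f_{n-1}(t)-\eps^{n\eta-n}f_{n-1}(\eps)
=\eta^{-n}\int_{\{-\eps<\rho<-t\}}(dd^c\hat\rho)^n\ge0 .
\end{equation}
The first term is $O(t^{n\eta-k})$. Letting $t\to0$, we get $f_{n-1}(\eps)\le0$.

Since $\Omega$ is Stein, it carries a smooth strictly plurisubharmonic function
$\psi$. The maximum of $\psi$ on $\{\rho\le-\eps\}$ is attained at a point
$p\in S_\eps$, where $d\psi=\mu\,d\rho$ for some $\mu\ge0$. The function
$\psi-\mu\rho$ is critical at $p$, and its restriction to $S_\eps$ has a maximum
there, so its Hessian is negative semi-definite on $T_pS_\eps$. Hence
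$\mu\,dd^c\rho\ge dd^c\psi>0$ on the complex tangent space at $p$, and
$\sigma_{n-1}(p)>0$. As $\sigma_{n-1}$ is continuous and nonnegative,
$f_{n-1}(\eps)>0$. This is a contradiction.
\end{proof}

Corollary~\ref{co:main} follows, because a semi-definite Levi form of rank $n-1$
is definite. The endpoint variant \cite[Theorem~3.2]{FS16}, stated there for
$k=1$, needs no further integration and holds for every $k$.

\begin{corollary}
Let $\Omega$ and $k$ be as in Theorem~\ref{th:main}, with no assumption on the
index, and let $\eta=k/n$. Suppose that a defining function $\rho$ satisfies
\[
dd^c\big(-(-\rho)^\eta\big)\ge c\,(-\rho)^{\eta-2}\,d\rho\wedge d^c\rho
\]
in $\Omega$ near $b\Omega$, for some $c>0$. Then the Levi form of $b\Omega$ has
rank at least $k$ at some point.
\end{corollary}

\begin{proof}
Decrease $c$ so that $\eta'=\eta+c/\eta\le1$. By \eqref{eq:hat}, the hypothesis
says that $dd^c\rho+(1-\eta')(-\rho)^{-1}d\rho\wedge d^c\rho\ge0$. So $\eta'>k/n$
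is an exponent of $\rho$, and Theorem~\ref{th:main} applies.
\end{proof}

\begin{remark}\label{re:example}
The following example, which is not needed for the proofs, shows that the bound
$f_{n-1}(t)=O(t^{n-k})$ has no pointwise version for $C^2$ defining functions.
Take $n=2$ and $k=1$. Near the origin of $\C^2$, let
\[
h=(|z|^2+|w|^2)^{3/4},\qquad \rho=\sqrt{1-h}\;\Re w .
\]
The derivatives of $\rho-\Re w$ of order $m\le2$ are $O(|(z,w)|^{5/2-m})$, so
$\rho$ is a $C^2$ local defining function for the Levi-flat hypersurface
$\{\Re w=0\}$. At $(0,-s)$, with $s\to0^+$, we have
\[
t=-\rho\sim s,\qquad \rho_z=0,\qquad \rho_{z\bar z}\sim\tfrac38\sqrt s .
\]
Thus the density of $d^c\rho\wedge dd^c\rho$ on $S_t$ is comparable to $\sqrt t$
at this point, and is not $O(t)$. A partition of unity extends the germ of $\rho$
to a defining function of the bounded domain
$\CP^1\times\{\Re w<0\}\subset\CP^1\times\CP^1$, whose boundary is Levi-flat.
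Local plurisubharmonicity with an exponent above $1/2$ does not restore the
estimate. Indeed, $(-\rho)^{2/3}=(1-h)^{1/3}(-\Re w)^{2/3}$ is a weighted
geometric mean of positive concave functions, so $-(-\rho)^{2/3}$ is convex on
$\{\Re w<0\}$ near the origin.
\end{remark}

\end{document}
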